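# A short proof of the half-plane coexistence dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved that, for invariant percolation on a unimodular random planar map, coexistence of infinite primal and dual clusters in a half-plane distinguishes the hyperbolic plane from the Euclidean plane. We give a short proof of his theorem in full. The Euclidean half needs one mass transport and one planar picture. The hyperbolic half needs no mass transport, duality, spanning forests or theory of ends. It rests on the fact that a hyperbolic half-plane, seen from outside, subtends an angle less than $\pi$.

## 1. Introduction

We work in the setting of [T]. Let $G$ be a unimodular random map with dual $G^\star$. Both are embedded in $\mathbb R^2$ (the *parabolic* case) or in $\mathbb H^2$ (the *hyperbolic* case). Faces are bounded, and every compact set meets only finitely many vertices and edges. Edges may be arbitrary curves.

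Let $\omega$ be an edge percolation on $G$, and let $\omega^\star$ be the spanning subgraph of $G^\star$ formed by the duals of the closed edges. We assume that $\omega$ is *invariant*: the joint law of $(G,G^\star,\omega)$ is preserved by the isometries of the plane.

The *restriction* of a graph to a half-plane consists of the vertices and edges contained in that half-plane. There is *half-plane coexistence* if the restrictions of $\omega$ and $\omega^\star$ to a fixed half-plane both have an infinite cluster. Consider two conditions.

- **(A)** Almost surely, $\omega$ has finitely many infinite clusters.
- **(B)** $\omega$ is insertion and deletion tolerant: conditionally on the maps, opening or closing any given edge changes the law of $\omega$ to an absolutely continuous one.

**Theorem 1 (Timár [T]).** *Let $\omega$ be an ergodic invariant percolation satisfying (A) or (B), such that both $\omega$ and $\omega^\star$ have an infinite cluster. Then:*

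1. *$G$ is parabolic if and only if almost surely there is no half-plane coexistence;*
2. *$G$ is hyperbolic if and only if almost surely there is half-plane coexistence.*

### Earlier work

Klausen and Kravitz [KK] proved half-plane non-coexistence for translation-invariant percolation on $\mathbb Z^2$, under (A) or uniform finite energy. They first prove that the half-plane has at most one infinite cluster, using the Burton–Keane bound on the number of ends and ergodic decomposition.

For Bernoulli percolation on transitive hyperbolic tilings, percolation in half-planes follows from the results of Benjamini and Schramm on limit points of paths [BS, §4]. Related half-space statements for continuum models are in [BGR, Lemmas 3.9 and 3.10].

The only earlier proof of Theorem 1 that I know is in [T].

- Its Euclidean half superimposes a random lattice and treats three cases, one with two subcases. It uses repeated mass transports and a separation lemma for two-ended clusters.
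- Its hyperbolic half extends a theorem of [BS] on the number of clusters in order to find a cluster with infinitely many ends. It then builds an infinitely-ended subforest from wired uniform spanning forests. It concludes with a mass transport for random convex sets, an exhaustion by Poisson lines, and a comparison of expected degrees.

### What is new

The contribution of this note is a simpler proof. We prove the following two statements.

**Theorem E.** *In $\mathbb R^2$, under (A) or (B), half-plane coexistence has probability zero.*

**Theorem H.** *In $\mathbb H^2$, almost surely, if $\omega$ has an infinite cluster, then so does its restriction to every half-plane. The same holds for $\omega^\star$.*

Under the hypotheses of Theorem 1, coexistence therefore has probability $0$ in the parabolic case and $1$ in the hyperbolic case. This gives both equivalences. Ergodicity is not needed. Unlike its counterpart in [T], Theorem H for $\omega$ assumes nothing about $\omega^\star$ and does not use unimodularity.

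Two observations shorten the proof. In $\mathbb R^2$, almost surely no infinite cluster is bounded below, even without (A) or (B). This is Lemma 2, and it removes the case analysis. In $\mathbb H^2$, a two-point estimate, Lemma 4, replaces the whole structure theory of clusters and forests.

Several devices are borrowed. Trapping a dual cluster and cutting along sparse Poisson lines are both in [T]; the latter is also in [BGR]. Horizontal recurrence and the comparison of nested half-planes are used in [KK]. Lemma 3 is a relative of the density of limit points in [BS]. The principle that sparse invariant obstacles cannot block the hyperbolic plane appears in [BJST]. No theorem of these papers is used below.

## 2. Conventions

We regard $\omega$ and $\omega^\star$ as disjoint closed subsets of the plane. A *ray* is a simple curve, parametrized by $[0,\infty)$, that eventually leaves every compact set. A set $W$ *percolates in* a half-plane $H$ if $W\cap H$ has an unbounded path component. By local finiteness and König's lemma, the following are equivalent:

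- the restriction of $\omega$ to $H$ has an infinite cluster;
- $\omega\cap H$ contains a ray;
- $\omega$ percolates in $H$.

As in [T], unimodularity enters through the mass transport principle for $G$ and $G^\star$ [AL]: almost surely, an invariant assignment of vertices to vertices has no infinite fibre. We need only this consequence.

> **(M)** If an equivariant rule marks some of the infinite primal or dual clusters, each with one point of the plane, then almost surely no cluster is marked.

Indeed, assign every vertex of a marked cluster to the vertex of that cluster nearest to the mark, breaking ties at random.

There are only countably many finite sets of edges. So under (B), *any almost sure property of $\omega$ almost surely holds for all finite modifications of $\omega$ at once*. This is our only use of (B).

Besides the Jordan curve theorem, we use Janiszewski's theorem [P, §1.1]. If two compact subsets of the sphere have connected intersection, and neither separates a point $p$ from a point $q$, then their union does not separate $p$ from $q$.

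## 3. The Euclidean plane

**Lemma 2.** *Almost surely, no infinite cluster of $\omega$ or $\omega^\star$ is bounded below in height.*

*Proof.* For an infinite cluster $C$, the vectors $u$ with $\sup_{z\in C}\langle z,u\rangle<\infty$ form a convex cone. This cone is not all of $\mathbb R^2$, because $C$ is unbounded. So its set $U(C)$ of unit vectors either has at most two points or is an arc of length in $(0,\pi]$.

In the second case, let $u,v$ be the points trisecting the arc. Mark $C$ with the intersection of its two supporting lines with outer normals $u$ and $v$. By (M), this case almost surely never occurs.

Thus $\bigcup_C U(C)$ is almost surely countable. It contains every fixed unit vector with the same probability, by rotation invariance. By Fubini's theorem this probability is zero. Apply this to $(0,-1)$. ∎

*Proof of Theorem E.* By invariance we may take the half-plane to be $H=\mathbb R\times[1,\infty)$. Identify the horizontal axis with $\mathbb R$. A ray is *grounded at* $a\in\mathbb R$ if it starts at $a$ and otherwise lies strictly above the axis. Let $F$ and $F^\star$ be the sets of points at which some ray in $\omega$, respectively $\omega^\star$, is grounded.

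**Step 1: grounded rays alternate.** Suppose $\omega$ contains a ray in $H$. By Lemma 2, its cluster has a point below the axis. Follow an arc of the cluster from that point until it first hits the ray, and then follow the ray. Discarding everything before the last visit to the axis gives a grounded ray. The same applies to $\omega^\star$. So on the event of coexistence, $F$ and $F^\star$ are almost surely nonempty.

Neither $\sup F$ nor $\sup F^\star$ can be a real number with positive probability, since $\mathbb R$ carries no finite nonzero translation-invariant measure. Hence, almost surely on the event of coexistence, there are points
$$a_1<b_1<a_2<b_2<\cdots,\qquad a_i\in F,\quad b_i\in F^\star .$$

**Step 2: join two primal rays.** Under (A), two of the $a_i$ lie in the same cluster, and we put $\eta=\omega$. Under (B), obtain $\eta$ from $\omega$ by opening finitely many edges so as to connect $a_1$ to $a_2$. Either way, $\eta$ satisfies the conclusion of Lemma 2, and we have:

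- rays $\alpha,\alpha'\subset\omega$ and $\beta\subset\omega^\star$, grounded at $a,a'$ and $b$ respectively, with $a<b<a'$;
- a path $\sigma\subset\eta$ from $a$ to $a'$.

A tail of $\beta$ lies in an infinite cluster $C$ of $\eta^\star$.

**Step 3: the dual cluster is trapped.** We check that the cup $\alpha\cup\sigma\cup\alpha'$ keeps $C$ bounded below. On the sphere, put
$$K=\alpha\cup\sigma\cup\alpha'\cup\{\infty\},\qquad K'=\sigma\cup[a,a'].$$
Let $D$ be a closed disc containing $K'$. Take $p\in(\beta\cap C)\setminus D$, and let $q\notin D$ be any point below the axis.

The set $K\cup K'$ contains a Jordan curve made of $[a,a']$ and initial parts of $\alpha$ and $\alpha'$ up to a common point, possibly $\infty$. The connected sets $\beta\setminus\{b\}$ and $\mathbb R\times(-\infty,0)$ avoid this curve and approach $b$ from opposite sides of it. So $K\cup K'$ separates $p$ from $q$.

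The set $K'\subset D$ does not separate $p$ from $q$, and $K\cap K'=\sigma$ is connected. By Janiszewski's theorem, $K$ separates $p$ from $q$. Since $C$ avoids $K$, we get $q\notin C$. Thus $C$ is bounded below, contradicting the conclusion of Lemma 2 for $\eta$. ∎

## 4. The hyperbolic plane

It suffices to treat open half-planes, since every closed half-plane contains one. Below, $W$ is a random set with isometry-invariant law. It will always be a locally finite embedded graph or the complement of one, so connection events are determined by countably many paths and are measurable.

**Lemma 3.** *Almost surely, $W$ percolates in every half-plane or in none.*

*Proof.* The events $E_H=\{W\text{ percolates in }H\}$ increase with $H$ and all have the same probability. So $E_H=E_{H'}$ almost surely whenever $H\subset H'$. Any two hyperbolic half-planes contain smaller half-planes that lie in a common one. Hence $E_H=E_{H'}$ almost surely for every pair $H,H'$.

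Apply this to the countably many half-planes whose ideal endpoints lie in a fixed countable dense set. Every half-plane contains one of these and is contained in another. ∎

Fix distinct points $x,y\in\mathbb H^2$. Their perpendicular bisector bounds two closed half-planes $H_x\ni x$ and $H_y\ni y$. Let $\theta$ be the angle that $H_y$ subtends at $x$, which is also the angle that $H_x$ subtends at $y$. It is the angle at $x$ of a triangle whose other two vertices are the ideal endpoints of the bisector. Therefore
$$\theta<\pi .$$

**Lemma 4.** *Let $w_x,w_y$ be random points such that, for $z\in\{x,y\}$, the law of $(W,w_z)$ is invariant under rotations about $z$. Suppose that*
$$\mathbb P(w_x\text{ and }w_y\text{ are joined by a path in }W)>\theta/\pi .$$
*Then, with positive probability, $W$ percolates in every half-plane.*

*Proof.* Suppose not. By Lemma 3, almost surely $W$ percolates in no half-plane.

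The isometry-invariant measure on lines in $\mathbb H^2$ is infinite, but gives finite mass to the lines meeting any compact set. Let $L_\varepsilon$ be the union of an independent Poisson process of lines, with $\varepsilon$ times this measure as intensity. Then $L_\varepsilon$ is almost surely nonempty, and it misses any given compact set with probability tending to $1$ as $\varepsilon\to0$. Paths are compact, so by dominated convergence we can fix $\varepsilon>0$ such that
$$\mathbb P(w_x\text{ and }w_y\text{ are joined in }W\setminus L_\varepsilon)>\theta/\pi. \tag{1}$$

Every path component of $W\setminus L_\varepsilon$ lies in a half-plane, and is therefore bounded. A nonempty bounded subset of $\mathbb H^2$ lies in a unique smallest closed disc [BH, Proposition II.2.7]. Let $c_z$ be the centre of this disc for the component of $w_z$. Leave $c_z$ undefined if $w_z\notin W\setminus L_\varepsilon$.

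The law of $c_x$ is invariant under rotations about $x$, so $\mathbb P(c_x\in H_y)\le\theta/(2\pi)$. Likewise $\mathbb P(c_y\in H_x)\le\theta/(2\pi)$. On the event in (1) we have $c_x=c_y$, and this point lies in $H_x$ or in $H_y$. So that event has probability at most $\theta/\pi$, a contradiction. ∎

*Proof of Theorem H.* Suppose the statement fails for $\omega$. By Lemma 3, with positive probability $\omega$ has an infinite cluster but percolates in no half-plane. Condition on this event, and on whether the number of infinite clusters is finite or infinite. These events are invariant, so the law remains invariant.

**Finitely many infinite clusters.** Let $W$ be one of them, chosen uniformly. Let $w_z$ be the vertex of $W$ nearest to $z$, with ties broken at random. Then $w_x$ and $w_y$ are always joined in $W$. By Lemma 4, $W\subset\omega$ percolates in a half-plane with positive probability, a contradiction.

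**Infinitely many infinite clusters.** Keep each of them independently with probability $\delta>0$, and let $Z$ be the union of those kept. Almost surely $Z$ contains a ray $\gamma$. The number $N$ of infinite clusters meeting the segment $[x,y]$ is finite, so for small $\delta$,
$$\mathbb P(Z\cap[x,y]=\emptyset)=\mathbb E\big[(1-\delta)^N\big]>\theta/\pi .$$
Apply Lemma 4 with $W=\mathbb H^2\setminus Z$ and $w_z=z$. With positive probability $W$ percolates in every half-plane. Fix such an outcome.

Let $Q_1,\dots,Q_4$ be the open quadrants of the disc model, in cyclic order. Each contains a closed half-plane. Hence, for some $r>0$, both $W\cap Q_1$ and $W\cap Q_3$ contain paths from the circle of radius $r$ about the origin to arbitrarily distant points.

Take a tail of $\gamma$ lying outside this circle. It cannot visit both $Q_2$ and $Q_4$. Indeed, a piece of it joining them would lie in an annulus with radii $r$ and $R$, for some $R$. It would cross the first or the third quarter of this annulus from side to side. But $W$ crosses both of these quarters from the inner circle to the outer circle, and $\gamma$ is disjoint from $W$.

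So the tail misses a quadrant, and therefore lies in a half-plane. Since $\gamma\subset\omega$, this is a contradiction.

We used only that $\omega$ is an invariant, locally finite embedded graph, so the proof applies equally to $\omega^\star$. ∎

This completes the proof of Theorem 1.

## 5. Two complements

Neither is needed for the proof above. Both concern $\mathbb R^2$.

### A direct proof of (M)

The vertices of an invariantly embedded unimodular graph have finite intensity $\rho$; this is part of the definition in [BT]. That fact for $G$ alone gives (M) for both primal and dual clusters, even for rules that are only translation-equivariant.

Say that a primal cluster *touches* its own vertices, and that a dual cluster touches the vertices of $G$ on the boundaries of its faces. For either type of cluster, touching defines a simple bipartite planar graph. Each infinite cluster touches infinitely many vertices.

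Fix $k\ge3$ and $R>0$. Consider the marks whose cluster touches at least $k$ vertices within distance $R$ of the mark. Suppose $N$ of them lie in $[0,n]^2$, and $G$ has $M$ vertices in $[-R,n+R]^2$. Euler's formula gives $kN\le2(N+M)$. Taking expectations and letting $n\to\infty$, these marks have intensity at most $2\rho/(k-2)$. Let $R\to\infty$ and then $k\to\infty$. The set of all marks has intensity zero, so it is almost surely empty.

### Translation invariance suffices in Theorem E

This extension is noted in [T]. After a uniform random shift of $\mathbb Z^2$, it contains the non-coexistence theorem of [KK].

For a horizontal half-plane, Section 3 used rotations only in Lemma 2. That lemma was applied only to configurations with a primal ray in $H$. So it is enough to prove the following under translation invariance and (A) or (B).

*Almost surely, if $\omega$ contains a ray in $H$, then no infinite primal or dual cluster is bounded below.*

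Let $C$ be an infinite cluster whose heights have finite infimum $h$. Call its part at height at most $h+1$ its *bottom*. By (M), the bottom is unbounded both to the left and to the right. Otherwise we could mark $C$ with $(s,h)$, where $s$ is the finite infimum or supremum of the first coordinate on the bottom.

*Suppose $C$ is primal.* Under (A), the least such $h$ would be a real random variable with a translation-invariant law, which is impossible. Under (B), take a path in $G$ from a vertex below height $h-2$, stopped at its first vertex in $C$. Open its edges, and close all other edges at its vertices outside $C$. The new cluster is the union of $C$ and this path. Its bottom is bounded, a contradiction.

*Suppose $C$ is dual.* The events that $\omega$ contains a ray above height $t$ are nested and have equal probability, so they almost surely coincide. Take a primal ray above height $h+2$. Its cluster is not bounded below, by the primal case. As in Step 1, we obtain a primal ray with the same tail, grounded on the line at height $h-1$.

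This ray splits the half-plane above that line into two parts. It meets the strip $\mathbb R\times[h-1,h+1]$ in a bounded set, so the far left and the far right of the strip lie in different parts. But $C$ is connected, lies above the line, avoids the ray, and meets both parts. This is a contradiction. ∎
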